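\documentclass[11pt]{article}

\newcommand{\mypara}[1]{\smallskip\noindent\textbf{#1.}}

\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\def\Ex{{\mathbb{E}}}
\def\sA{{\mathsf{A}}}
\def\sP{{\mathsf{P}}}
\newcommand{\latency}{\textsc{Latency}}

\begin{document}

\begin{titlepage}

\title{Wireless Multi-Hop Latency under Power Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We study end-to-end \emph{latency} in the physical (SINR) model: Given packets with sources and destinations in the plane, choose routes, time slots and powers that deliver all of them as early as possible. The best published approximation ratio is $O(\log^2 n)$. We give an $O(\log\log(n\Delta))$-approximation, where $\Delta$ is the ratio of the longest to the shortest link length. If some routing has congestion $C$ and dilation $D$, our schedule takes $O(C\log^*\Delta+D\log\log(n\Delta))$ slots. The doubly logarithmic overhead is real: no bound of the form $O(C)+o(D\log\log\Delta)$ holds, so the $O(C+D)$ theorem for wired networks fails in the physical model. We also prove that, unless $\mathrm{P}=\mathrm{NP}$, the problem has no constant-factor approximation, even for fixed routes on a line.
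\end{abstract}

\end{titlepage}

\section{Introduction}

A packet in a wireless network usually reaches its destination through relays. Its delay has two causes. It competes with other packets for the medium, and it has to make its own hops one after another. We ask \emph{how these two causes combine}, and \emph{how well an efficient algorithm can minimize the resulting delay}.

For wired networks both questions have clean answers. If each edge carries at most $C$ packets and each route is a simple path of at most $D$ edges, then $O(C+D)$ steps suffice \cite{LMR}. Routes and schedule together can be approximated within a constant factor \cite{ST}.

In the physical model of interference, algorithmic work has concentrated on a single hop. A largest set of links that can share a slot can be approximated within a constant factor \cite{GHW,Kes}. Halld\'orsson and Tonoyan \cite{HT17} extended such guarantees to shadowing and fading, and named schedule length among the objectives to study next. Once packets travel several hops, however, schedule length is poorly understood even under plain geometric path loss. The known algorithms give each packet one random delay and then pay a logarithmic price at every hop. It has not been known whether any such price is necessary.

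\mypara{Problems and setting}
An instance of \latency\ consists of nodes in the plane, a set of allowed links between them, and packets with sources and destinations. In each slot we may forward packets over any set of links that is feasible under some choice of powers. The objective is the number of slots until all packets arrive. This is also known as cross-layer latency minimization. Node positions are arbitrary, and $\Delta$ denotes the ratio of the longest to the shortest allowed link.

The \emph{dilation} $D$ of a routing is the largest number of hops on a route. Its \emph{congestion} $C$ is the number of slots that its hops would need if they could be served in any order. Both are lower bounds for any schedule that follows the routing.

\mypara{Our results}
We give a randomized polynomial-time algorithm that finds routes, powers and a schedule of length
\[
O\big(C\log^*\Delta+D\log\log(n\Delta)\big),
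\]
where $C$ and $D$ refer to any routing (Thm.~\ref{T:main}). This is an $O(\log\log(n\Delta))$-approximation. Whenever $\Delta\le 2^{\mathrm{polylog}(n)}$ the ratio is $O(\log\log n)$, an exponential improvement on the $O(\log^2 n)$ of \cite{Kes}.

The factor multiplying $D$ is a feature of the model. For all $k,h\ge2$ there are instances with $\log\log(n\Delta)=O(kh\log k)$ that need $\Omega(kC+hD)$ slots (Thm.~\ref{T:gap}). This rules out every bound of the form $O(C)+o(D\log\log\Delta)$. It also shows that our two coefficients are jointly optimal up to powers of $\log^*\Delta$. Thus, in contrast to wired networks,
\begin{quote}
\emph{congestion and dilation do not determine wireless latency up to a constant factor, but they do up to a doubly logarithmic one.}
\end{quote}

Nor would a better lower bound than $C+D$ lead to a constant ratio. We prove that \latency\ is NP-hard to approximate within every constant, even on a line and with fixed routes (Thm.~\ref{T:hard}). We know of no earlier super-constant hardness result for an SINR scheduling problem in the plane.

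The main tool is a stationary process in which tokens travel along the routes and are slowed down by random prices on shared resources. The prices keep the resources from being overloaded. At the same time the distribution of the state stays explicit, so we never have to trace how one collision leads to the next.

\mypara{Related Work}
Capacity in the physical model was analyzed by Gupta and Kumar \cite{GK}, and worst-case algorithms begin with Moscibroda and Wattenhofer \cite{MW}. For single-hop scheduling with power control, Halld\'orsson and Tonoyan \cite{HT15} obtained an $O(\log^*\Delta)$-approximation through conflict graphs. They also noted the absence of even APX-hardness results in geometric settings. Our Lemma~\ref{L:cells} recasts their argument in terms of grid cells.

Chafekar et al.\ \cite{CKMPS} gave the first polylogarithmic approximation for \latency. Fangh\"anel et al.\ \cite{FKV} improved the ratio to $O(\log\Delta\log^2 n)$, and Kesselheim \cite{Kes} to $O(\log^2 n)$. All of these rely on random delays. The conflict graphs of \cite{HT15} can replace the single-hop subroutine in this approach, but the nearly logarithmic loss from the delays remains.

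Scheduling on fixed routes is a kind of job shop problem. Feige and Scheideler \cite{FS} proved a bound of $O(C+D\log\log p_{\max})$ for preemptive shops in which no job returns to a machine, where $p_{\max}$ is the longest operation. For preemptive shops with returns and $m$ machines, Bansal et al.\ \cite{BKS} obtained the ratio $O(\log m/\log\log m)$. In our setting returns occur, and in addition each hop occupies many machines at once. Mastrolilli and Svensson \cite{MS} derived super-constant hardness for non-preemptive shops from graph coloring; see \cite{GRT} for unit jobs with general precedence constraints.

Several ingredients of our proofs are borrowed. The token process is in the tradition of product-form queueing networks \cite{Kelly,BP}, which Shah et al.\ \cite{SWZ} applied to switch scheduling. The variance estimate is an elementary relative of that of Kipnis and Varadhan \cite{KV}. Isolating failures in small components is due to Beck \cite{Beck}, and the routing LP follows \cite{ST}. The hardness proof combines a construction in the style of Zykov \cite{Zykov} with lexicographic products, which Sandeep \cite{San} used to force monochromatic cliques.

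\section{Models and Formulations}

\subsection{Communication Model}

A \emph{link} $i$ has a sender $s_i$ and a receiver $r_i$ in the plane, and length $l_i=d(s_i,r_i)>0$. A multiset $S$ of links is \emph{feasible} if there are powers $P_i>0$ with
\begin{equation}\label{E:sinr}
\frac{P_i}{l_i^\alpha}\ \ge\ \beta\Big(\nu+\sum_{j\in S\setminus i}\frac{P_j}{d(s_j,r_i)^\alpha}\Big)\qquad\text{for all }i\in S .
\end{equation}
Here $\alpha>2$ and $\beta>1$ are constants and $\nu\ge0$ is the noise. As in \cite{Kes,HT15}, powers are not bounded. Hidden constants depend only on $\alpha$ and $\beta$. Inside asymptotic bounds, $\log\log$ and $\log^*$ are taken to be at least $1$.

\subsection{Packets and Schedules}

We are given a set $E$ of allowed links and a set of packets, and $n$ denotes the number of links plus the number of packets. A \emph{routing} assigns to each packet a walk in $E$ from its source to its destination. The links of the walk are the packet's \emph{hops}. A \emph{schedule} assigns slots to the hops, strictly increasing along each route, so that the hops in each slot are feasible. We write $OPT$ for the least length of a schedule over all routings.

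The congestion of a routing is the least number of feasible sets into which the multiset of all its hops can be partitioned. Our results also hold when the routes are prescribed, with $n$ the total number of hops.

\subsection{Technical Preliminaries}

\paragraph{Feasibility.} We need one sufficient and one necessary condition.

\begin{fact}[\cite{Kes}]\label{F:kes}
There is a constant $\tau>0$ such that a set $S$ is feasible, with powers computable in polynomial time, if every $i\in S$ satisfies
\[
\sum_{j\in S\setminus i,\ l_j\le l_i}\Big(\frac{l_j^\alpha}{d(s_j,r_i)^\alpha}+\frac{l_j^\alpha}{d(s_i,r_j)^\alpha}\Big)\le\tau .
\]
\end{fact}

\begin{lemma}\label{L:pair}
If $i$ and $j$ are two links in a feasible set, then $d(s_i,r_j)\,d(s_j,r_i)\ge\beta^{2/\alpha}l_il_j$. Moreover, the least distance $d_0$ between an endpoint of $i$ and an endpoint of $j$ is at least $(\beta^{1/\alpha}-1)\min\{l_i,l_j\}$.
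\end{lemma}
\begin{proof}
Multiplying (\ref{E:sinr}) for $i$ and for $j$ gives the first claim. Whichever pair of endpoints attains $d_0$, the triangle inequality gives $d(s_i,r_j)d(s_j,r_i)\le(l_i+d_0)(l_j+d_0)$. The second claim follows.
\end{proof}

\paragraph{Rounding.} We use the theorem of Harris and Srinivasan on column-sparse assignment problems.

\begin{fact}[\cite{HS}]\label{F:hs}
Let $y_{ut}\ge0$ satisfy $\sum_t y_{ut}=1$ for each $u$, and $\sum_{u,t}a_{mut}\,y_{ut}\le\kappa$ for each $m$. Suppose that $a_{mut}\in[0,1]$ and $\sum_m a_{mut}\le M$ for all $u,t$, where $M\ge2$. Then in expected polynomial time one can choose for each $u$ an index $t(u)$ with $y_{u,t(u)}>0$, so that $\sum_u a_{m,u,t(u)}=O(\kappa+\log M)$ for each $m$.
\end{fact}

\section{Comparing Latency to Congestion and Dilation}

We first show that $OPT$ can be much larger than $C+D$. The reason is that links on different scales can be nested, so that one long link excludes many short ones that do not exclude each other. We isolate this structure in a combinatorial form, which will serve again in Sec.~\ref{S:hard}.

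\subsection{Nested Links}

A \emph{forest instance} consists of rooted forests $F_1,\dots,F_k$ with $N$ vertices in total. The vertices are partitioned into \emph{jobs}, each having exactly one vertex in each forest. Two vertices are \emph{comparable} if one is an ancestor of the other, and a \emph{chain} is a set of pairwise comparable vertices. An \emph{execution} assigns a step to each vertex. Each job must visit $F_1,\dots,F_k$ in increasing steps, and comparable vertices must get different steps.

\begin{lemma}\label{L:embed}
A forest instance can be turned in polynomial time into a \latency\ instance on the line, in which each packet has a unique route, $n=O(N^2)$, $\log\Delta=O(N)$ and $D\le3kN$. Furthermore:
\begin{enumerate}[(a)]
\item If there is an execution with $t$ steps, then $OPT\le(2t+1)N$. If all chains have at most $h$ vertices, then $C\le3hN$.
\item There is a set of vertices, called \emph{timely}, that meets every job and contains no chain of more than $OPT/(2kN)$ vertices.
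\end{enumerate}
\end{lemma}
\begin{proof}
Traverse the forests depth-first, one after another, and let $a_v<b_v$ be the entry and exit times of $v$. These are distinct numbers in $\{1,\dots,2N\}$. The intervals $[a_v,b_v]$ are nested for comparable vertices and disjoint otherwise. For a large integer constant $R$, put $x_v=R^{a_v}$ and $y_v=R^{b_v}$.

Represent $v$ by a path of $2N$ hops that shuttles between $x_v$ and $y_v$, starting and ending at $x_v$. Each visit uses a fresh node within distance $1$ of the point visited. These hops have lengths between $(1-2/R)y_v$ and $y_v$. A job becomes a packet that traverses the paths of its $k$ vertices in order, with a single \emph{transfer} hop between consecutive paths. Let $E$ consist of all these hops. The routes are disjoint simple paths, so they are unique. There are fewer than $N$ transfer hops, and the bounds on $n$, $\Delta$ and $D$ are immediate.

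Let $v$ be an ancestor of $w$, and let $i,j$ be hops of $v,w$, respectively. One of the distances $d(s_i,r_j)$ and $d(s_j,r_i)$ involves the endpoint of $i$ near $x_v$, and is at most $y_w$. The other is at most $y_v$. Their product is at most $(1-2/R)^{-2}l_il_j<\beta^{2/\alpha}l_il_j$. By Lemma~\ref{L:pair}, hops of comparable vertices never share a slot.

Conversely, take one hop from each of some pairwise incomparable vertices. The hops shorter than that of $v$ come from vertices $w$ with distinct values $b_w<a_v$, and they lie at distance at least $x_v/2$ from it. The sum in Fact~\ref{F:kes} is therefore at most $2\sum_{e\ge1}(2R^{-e})^\alpha\le\tau$, and the hops are feasible. So any set of pairwise incomparable vertices can be served in $2N$ slots. Give each transfer hop a slot of its own. Grouping the vertices by step proves the first part of (a), and grouping them by depth proves the second.

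For (b), take an optimal schedule, view slot $t$ as the interval $(t-1,t]$, and let $W=OPT/k$. Call $v\in F_i$ timely if all its hops are served within the window $((i-1)W,iW]$. Fix a job, and let $t_i$ be the time at which its $i$-th vertex is completed, with $t_0=0$. Since $t_k\le kW$, there is a least $i\ge1$ with $t_i\le iW$. Then $t_{i-1}\ge(i-1)W$, so the $i$-th vertex is timely. Finally, a chain of $r$ timely vertices occupies $2Nr$ distinct slots of one window, whence $2Nr\le W$.
\end{proof}

\subsection{Latency Can Exceed Congestion Plus Dilation}

The schedule decides which vertex of a job is timely. We prepare a follow-up job for each possible decision.

\begin{theorem}\label{T:gap}
For all integers $k,h\ge2$ there is an instance on the line, with unique routes and with $\log n+\log\log\Delta=O(kh\log k)$, such that $OPT\ge(kC+hD)/3$.
\end{theorem}
\begin{proof}
The jobs are the strings $\sigma$ over $\{1,\dots,k\}$ in which every letter occurs fewer than $h$ times. The vertex of job $\sigma$ in $F_i$ is the string $\sigma i$. Its parent is its longest proper prefix that ends in $i$, if there is one. Chains have at most $h$ vertices, and $N\le k^{kh}$. Apply Lemma~\ref{L:embed}.

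Start with the empty string, and repeatedly extend the current string $\sigma$ by a letter $i$ for which $\sigma i$ is timely. This can be done until some letter occurs $h$ times. The $h$ prefixes ending in that letter form a chain of timely vertices. Hence $OPT\ge2khN$, whereas $kC+hD\le6khN$.
\end{proof}

\paragraph{Remark.} With $k$ a large constant and $h\to\infty$, the theorem excludes any bound $O(C)+o(D\log\log\Delta)$. With $k=h$, the ratio $OPT/(C+D)$ is $\Omega(\sqrt{\log n/\log\log n})$ and also $\Omega(\sqrt{\log\log\Delta/\log\log\log\Delta})$.

\section{Computing Short Schedules}

In this section we prove the upper bound. We first solve an abstract problem in which each operation needs several machines at once. Geometry enters only in Sec.~\ref{S:wireless}.

\subsection{Shops}

A \emph{shop} is a set of jobs, each a sequence of unit-length operations. Each operation \emph{uses} a set of machines, and the \emph{width} of the shop is the largest size of such a set. Let $p_{jm}$ be the number of operations of job $j$ that use machine $m$. The \emph{load} of $m$ is $C_m=\sum_j p_{jm}$.

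A \emph{discrete schedule of capacity $\kappa$} assigns the operations to rounds, strictly increasing along each job, so that each machine is used at most $\kappa$ times per round. In a \emph{fluid schedule of capacity $\kappa$}, each job works through its operations in continuous time, at speed at most $1$. For each machine $m$ and each integer $t$, the work done during $(t-1,t]$ on operations that use $m$ must be at most $\kappa$.

\begin{lemma}\label{L:round}
For width at most $M$, where $M\ge2$, a fluid schedule of integer length $L$ and capacity $\kappa$ can be turned into a discrete schedule with $2L$ rounds and capacity $O(\kappa+\log M)$.
\end{lemma}
\begin{proof}
Let $y_{ut}$ be the work done on operation $u$ during $(t-1,t]$. Apply Fact~\ref{F:hs}, with one constraint for each machine and interval. The chosen intervals are non-decreasing along each job. A job works on at most two operations in one interval, so splitting each interval into two rounds makes the order strict.
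\end{proof}

Fix a shop with $N$ operations and width at most $M$, where $M\ge2$. For a large constant $c$, put
\[
\lambda=\lceil\ln(MN)\rceil+3,\qquad K=\lceil c\ln(M\lambda)\rceil,\qquad \delta=e^{-K}.
\]
Then $K=O(\log M+\log\log N)$. Each of $M$, $\lambda$ and $K$ is at most $\delta^{-1/10}$, and $\delta$ is below any constant that we need. We use these facts without further comment. The parameters keep their values when we pass to parts of the shop, or to shops derived from it.

\subsection{Finishing Most Jobs}

Let $T$ and $b\le1/\delta$ be positive integers. Consider a shop in which each job has at most $T$ operations and each load is at most $KT/b$. Pad each job to exactly $T$ operations, using operations that need no machine. Picture the job as a circle made of $T$ unit arcs, one per operation.

A \emph{state} consists of an integer \emph{price} $\xi_m\ge0$ for each machine, and a finite set of \emph{tokens} on the circles. The \emph{weight} of an arc $u$, and of any token on it, is
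\[
w_u=1+b\sum_{m\text{ used by }u}\xi_m .
\]
We define a distribution $\pi$ on states. The prices are independent and geometric, with $\Pr[\xi_m=t]$ proportional to $\rho_m^t$, where
\[
\rho_m=\exp(-11K+bC_m/T)\le\delta^{10}.
\]
Given the prices, the tokens form a Poisson process with intensity $w_u/T$ on arc $u$.

\paragraph{Algorithm.} A \emph{run} starts from a sample of $\pi$ and lasts for time $4T$. It proceeds in steps of duration $1/Z$, where $Z$ is a sufficiently large polynomial in $M$, $N$, $T$ and the size of the shop. Each step has two parts.
\begin{enumerate}
\item \emph{Move.} For time $1/Z$, every token moves forward on its circle, at speed $1/w_u$ while on arc $u$.
\item \emph{Update.} One machine is chosen uniformly at random. Its price is resampled from its conditional distribution under $\pi$, given the tokens and the other prices.
\end{enumerate}
A job is \emph{finished} if one of its tokens makes a complete pass, from the start of the first arc to the end of the last. After the run has been simulated, each finished job is scheduled to follow one such pass.

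A job might receive no token, so we use runs in pairs. The Poisson process is the union of a base process of intensity $1/T$, independent of the prices, and a process of intensity $(w_u-1)/T$. A job has no base token with probability $1/e<1/2$. We can therefore couple the base processes of two runs, independently for each job, so that every job has a token in at least one of them. A \emph{trial} consists of two runs coupled in this way and executed one after the other. It takes time $8T$.

\begin{lemma}\label{L:capacity}
At every moment of a trial, the state has distribution $\pi$. With probability at least $1-e^{-3\lambda}$, the fluid schedule of the finished jobs has capacity $\kappa+1$, where $\kappa=11K/\ln(1+b)$.
\end{lemma}
\begin{proof}
Fix the prices and stretch each arc $u$ to length $w_u$. The Poisson process becomes homogeneous, and moving becomes a rotation of each circle. So moving for any amount of time preserves $\pi$. Updates preserve $\pi$ by definition.

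Fix a machine $m$. Say that a token is \emph{at $m$} if its arc uses $m$, and let $\phi=\sum_{z\text{ at }m}1/w_z$ be the total speed of these tokens. Let $\sP_m$ denote conditional expectation under $\pi$ given everything except $\xi_m$. We first show that
\begin{equation}\label{E:mean}
\sP_m\phi\le\kappa\qquad\text{in every state.}
\end{equation}
Since $\sum_u(w_u-1)/T=\sum_{m'}bC_{m'}\xi_{m'}/T$, the density of $\pi$ with respect to counting measure on prices and a Poisson process of intensity $1/T$ is proportional to
\[
\prod_{m'}\rho_{m'}^{\xi_{m'}}\cdot e^{-\sum_u(w_u-1)/T}\prod_{\text{tokens }z}w_z
\ =\ e^{-11K\sum_{m'}\xi_{m'}}\prod_{\text{tokens }z}w_z .
\]
Let $q(t)$ be the conditional probability of $\xi_m=t$, and let $w_z(t)$ and $\phi(t)$ be the corresponding values. Using $1+by\ge(1+b)^y$ for $y\in[0,1]$, we get
\[
\frac{q(t+1)}{q(t)}=e^{-11K}\prod_{z\text{ at }m}\Big(1+\frac{b}{w_z(t)}\Big)\ge e^{-11K}(1+b)^{\phi(t)} .
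\]
Summing over $t$ gives $\sum_t q(t)(1+b)^{\phi(t)}\le e^{11K}$, and Jensen's inequality yields (\ref{E:mean}).

Next we turn (\ref{E:mean}) into a bound on time averages. This does not require the process to mix. We work in $L^2(\pi)$, where $\sP_m$ is an orthogonal projection. Let $\mu$ be the number of machines, let $\sP=\frac1\mu\sum_{m'}\sP_{m'}$, and let $\sA$ be the isometry that composes a function with a move. The transition operator of a step is $\sA\sP$. Put $f=\phi-\sP_m\phi$ and $f_t=(\sA\sP)^tf$. By convexity and the Pythagorean theorem,
\[
\|f_{t+1}\|^2=\|\sP f_t\|^2\le\frac1\mu\sum_{m'}\|\sP_{m'}f_t\|^2\le\|f_t\|^2-\frac1\mu\|f_t-\sP_mf_t\|^2 .
\]
Hence $\sum_{t\ge0}\|f_t-\sP_mf_t\|^2\le\mu\|f\|^2$. Since $\sP_mf=0$, we also have $\langle f,f_t\rangle=\langle f,f_t-\sP_mf_t\rangle$. Let $\bar f$ be the average of $f$ over the initial states of the $Z$ steps in one unit interval. By stationarity and the Cauchy--Schwarz inequality,
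\[
\Ex[\bar f^{\,2}]\le\frac2Z\sum_{t=0}^{Z-1}|\langle f,f_t\rangle|\le\frac2Z\,\|f\|\sqrt{Z\mu\|f\|^2}=2\|f\|^2\sqrt{\mu/Z}.
\]

Let $H$ be the number of tokens in the run. Then $\|f\|^2\le\|\phi\|^2\le\Ex[H^2]$, which is polynomially bounded. During one step, the distance covered on arcs that use $m$ is at most $\phi/Z$, plus $1/Z$ for each token that changes arcs. A token changes arcs at most twice per unit interval. So the work on $m$ in the interval is at most $\kappa+\bar f+2H/Z$. By Markov's inequality, this exceeds $\kappa+1$ with probability at most $8\Ex[H^2]\sqrt{\mu/Z}+4\Ex[H]/Z$. A union bound over the $8T\mu$ pairs of an interval and a machine completes the proof, given the choice of $Z$.
\end{proof}

\paragraph{Remark.} Polynomially many bits of precision suffice to simulate a trial. With high probability all weights are polynomially bounded, so each step magnifies an error in a position by at most a polynomial factor. By stationarity, a token is exponentially unlikely to end a step exponentially close to the end of an arc.

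\medskip
We now examine which jobs a trial leaves unfinished. Call machine $m$ \emph{heavy} for job $j$ if $p_{jm}>\delta T$, and \emph{light} for $j$ otherwise. Two jobs are \emph{adjacent} if some machine is heavy for both.

\begin{lemma}\label{L:failure}
Let $S$ be the set of jobs that a trial leaves unfinished.
\begin{enumerate}[(a)]
\item If the width is at most $M'$, then $\Pr[j\in S]\le16bM'\delta^{10}$ for every job $j$.
\end{enumerate}
If $b=1$ and the width is at most $M$, then in addition:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item For any $a_j\in[0,1]$ with $\sum_ja_j\le\delta^{-3}$, we have $\Pr[\sum_{j\in S}a_j\ge8\lambda]\le2e^{-2\lambda}$.
\item For any set $A$ of $\lambda$ pairwise non-adjacent jobs, $\Pr[A\subseteq S]\le\delta^{\lambda/10}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X_j$ indicate that job $j$ has a token of weight greater than $1$ in the current state. A token that has weight $1$ for total time $2T$ covers distance at least $2T$, and thus makes a complete pass. Every job has a token in one of the two runs. Therefore, if $j\in S$, then $X_j=1$ during at least a quarter of the trial. Stationarity gives $\Pr[j\in S]\le4\Ex_\pi[X_j]$. Applying Jensen's inequality to the time average also gives, for all $a_j\ge0$,
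\begin{equation}\label{E:snapshot}
\Ex\exp\Big(\frac14\sum_{j\in S}a_j\Big)\le\Ex_\pi\exp\Big(\sum_ja_jX_j\Big).
\end{equation}
Under $\pi$, the $X_j$ are independent given the prices. Since $w_u\le2(w_u-1)$ whenever $w_u>1$,
\[
\Pr[X_j=1\mid\xi]\le Y_j,\qquad\text{where }Y_j=\frac{2b}{T}\sum_mp_{jm}\xi_m .
\]
As $\Ex[\xi_m]\le2\delta^{10}$ and $\sum_mp_{jm}\le M'T$, part (a) follows.

For $0\le\theta\le4K$ we have $\rho_me^\theta\le\delta^6$, and so
\begin{equation}\label{E:mgf}
\Ex[e^{\theta\xi_m}]=1+\frac{\rho_m(e^\theta-1)}{1-\rho_me^\theta}\le1+2\delta^6\theta\le\exp(\delta^5\theta).
\end{equation}

In (b), we have $e^{a_j}-1\le2a_j$. So the right side of (\ref{E:snapshot}) is at most $\Ex\exp(\sum_j2a_jY_j)=\Ex\exp(\sum_m\theta_m\xi_m)$, where $\theta_m=4\sum_ja_jp_{jm}/T\le4K$. Here $\sum_m\theta_m\le4M\delta^{-3}$, so by (\ref{E:mgf}) the expectation is at most $2$. Markov's inequality gives (b).

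For (c), let $\zeta=\delta^{-1/2}$. Let $I_j$ indicate that some machine heavy for $j$ has a positive price, and let $Y_j'$ be the part of $Y_j$ that comes from light machines. Then $\Ex[\zeta^{X_j}\mid\xi]\le\zeta^{I_j}\exp(\zeta Y_j')$. Each job has at most $M/\delta$ heavy machines, and the jobs of $A$ share none. Thus their $I_j$ are independent, and
\[
\Ex\prod_{j\in A}\zeta^{2I_j}\le(1+M\delta^{8})^\lambda\le2 .
\]
Also, $2\zeta\sum_{j\in A}Y_j'=\sum_m\theta_m\xi_m$ with $\theta_m\le4\zeta\lambda\delta\le4K$ and $\sum_m\theta_m\le4\zeta\lambda M$. By (\ref{E:mgf}), the exponential of this sum has expectation at most $2$. The Cauchy--Schwarz inequality now gives $\Ex_\pi\prod_{j\in A}\zeta^{X_j}\le2$. Apply (\ref{E:snapshot}) with $a_j=\ln\zeta$ on $A$ and $a_j=0$ elsewhere. We obtain $\Pr[A\subseteq S]\le2\zeta^{-\lambda/4}=2\delta^{\lambda/8}\le\delta^{\lambda/10}$.
\end{proof}

\subsection{Finishing All Jobs}

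Repeating trials until nothing is left would cost a nearly logarithmic factor. Instead, we stop after a constant number of them. The remaining jobs form small groups that interact only weakly. Weak interaction allows much shorter trials, of which we can afford many.

Assume that each job has at most $T$ operations and each load is at most $KT$, where $T\le N$. Heavy machines and adjacency refer to this $T$ throughout.

\paragraph{Algorithm.}
\begin{enumerate}
\item Perform $70$ successive trials with $b=1$, each on the jobs not yet finished. Let $S$ be the set of jobs that remain, and split it into connected components under adjacency.
\item For each component separately, repeat a trial with $b=1$ until one trial finishes all of its jobs within the capacity of Lemma~\ref{L:capacity}. Use Lemma~\ref{L:round} to obtain a discrete schedule for the component, with $16T$ rounds and capacity $O(K)$. This schedule is only a plan, and is not executed yet.
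\item Regard each plan as one \emph{compound job}, whose operations are its rounds. A round uses machine $m$ if it contains an operation that uses $m$ and belongs to a job for which $m$ is light. If $\delta T<1$, then no round uses a machine, and we execute all plans in parallel. Otherwise, cut each compound job into at most $\lambda$ segments of at most $T'=\lceil16T/\lambda\rceil$ rounds. Perform $2\lambda$ successive trials with parameters $T'$ and $b=\lceil\delta^{-1/2}\rceil$, each on the first unfinished segment of every compound job. Working on a round means working on all of its operations at the same speed.
\end{enumerate}
Finally, apply Lemma~\ref{L:round} to the concatenation of the fluid schedules of Stages 1 and 3. We start over if the conclusion of Claim~\ref{C:shatter} below fails, if a trial in Stage 1 or 3 exceeds its capacity, or if a job is left unfinished.

\begin{theorem}\label{T:shop}
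Consider a shop with $N$ operations and width at most $M$, and let $K=O(\log M+\log\log N)$ be as above. If each job has at most $T$ operations and each load is at most $KT$, then a discrete schedule with $O(T)$ rounds and capacity $O(K)$ can be found in expected polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:capacity}, Stage 1 has length $O(T)$ and capacity $O(K)$. The next claim describes what it leaves behind.

\begin{claim}\label{C:shatter}
With probability at least $9/10$, every component of $S$ has fewer than $8\lambda^2$ jobs, and every machine $m$ satisfies
\[
\sum_{j\in S:\ m\text{ light for }j}p_{jm}\le8\lambda\delta T .
\]
\end{claim}
\begin{proof}
A job has at most $M/\delta$ heavy machines, and a machine is heavy for at most $K/\delta$ jobs. So every closed neighborhood has at most $\delta^{-3}$ jobs. Apply Lemma~\ref{L:failure}(b) to the first trial, with two kinds of vectors $a$. The first kind are the indicators of closed neighborhoods. The second kind has one vector per machine $m$, with $a_j=p_{jm}/(\delta T)$ if $m$ is light for $j$ and $a_j=0$ otherwise; its sum is at most $K/\delta$. There are at most $2MN$ vectors. Hence, except with probability $4MNe^{-2\lambda}<1/100$, the displayed bound holds and every closed neighborhood contains fewer than $8\lambda$ jobs of $S$.

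Suppose that this is so, and that some component has at least $8\lambda^2$ jobs. Start with a set $A$ containing one of them. While $|A|<\lambda$, the closed neighborhood of $A$ does not cover the component. So the component contains a job at distance exactly $2$ from $A$, which we add to $A$. We end with $\lambda$ pairwise non-adjacent jobs of $S$ that are connected in the square of the adjacency graph. That square has maximum degree at most $\delta^{-6}$, and hence at most $N(4\delta^{-6})^\lambda$ connected sets of size $\lambda$. Lemma~\ref{L:failure}(c) applies to each trial conditionally on the earlier ones, so a given such set survives all $70$ trials with probability at most $\delta^{7\lambda}$. The union bound gives $N(4\delta)^\lambda\le Ne^{-\lambda}<1/20$.
\end{proof}

Assume the conclusion of the claim. By Lemmas~\ref{L:capacity} and~\ref{L:failure}(a), an attempt in Stage 2 fails with probability at most $e^{-3\lambda}+8\lambda^2\cdot16M\delta^{10}<1/2$.

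Consider Stage 3. The jobs of $S$ for which a given machine is heavy are pairwise adjacent, so they lie in a single component. Its plan has capacity $O(K)$ and is executed at speed at most $1$. These jobs therefore put $O(K)$ work on the machine per unit interval. This settles the case $\delta T<1$.

Otherwise $T\ge1/\delta\ge\lambda$. Then $T'\le17T/\lambda$, and the stage has length $2\lambda\cdot8T'=O(T)$. The compound jobs form a shop of width at most $M'=8\lambda^2M$, with loads at most $8\lambda\delta T\le KT'/b$, as a trial requires. Since $\ln(1+b)\ge K/2$, Lemma~\ref{L:capacity} gives capacity $23$, counted in rounds. A round uses any machine $O(K)$ times. So the jobs for which a machine is light also put $O(K)$ work on it per unit interval.

By Lemma~\ref{L:failure}(a), an attempt at a segment fails with probability at most $16bM'\delta^{10}\le\delta$, whatever happened before. A compound job stays unfinished only if more than $\lambda$ of its $2\lambda$ attempts fail. The probability that this happens to any of them is at most $N4^\lambda\delta^\lambda<1/20$.

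Lastly, some trial of Stage 1 or 3 exceeds its capacity with probability at most $(70+2\lambda)e^{-3\lambda}<1/20$. So with probability more than $1/2$ we obtain a fluid schedule of all jobs, with length $O(T)$ and capacity $O(K)$. Lemma~\ref{L:round} makes it discrete, as $\log M=O(K)$.
\end{proof}

\subsection{Wireless Instances}\label{S:wireless}

Thm.~\ref{T:shop} depends only logarithmically on the width. We can thus afford to describe each link by polylogarithmically many machines.

The \emph{level} of link $i$ is $a(i)=\lfloor\log_2l_i\rfloor$. We consider only the range of at most $\log_2\Delta+2$ levels spanned by $E$. For each level $a$, tile the plane with square \emph{cells} of side $2^a$. The \emph{home} of $i$ is the cell of level $a(i)$ that contains $s_i$. For a large constant $\gamma$, let
\[
g(t)=\gamma(1+t)^{2/(\alpha-2)} .
\]
Link $i$ \emph{uses} a cell of level $a\le a(i)$ if the cell is within distance $2^ag(a(i)-a)$ of $s_i$ or $r_i$. In particular, every link uses its home. A link uses at most $M=(2+\log\Delta)^{O(1)}$ cells.

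\begin{lemma}\label{L:cells}
\begin{enumerate}[(a)]
\item In a feasible set, each cell is used by $O(\log^*\Delta)$ links.
\item A multiset in which each cell is used by at most $\kappa$ links can be partitioned into $2\kappa$ feasible sets in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix a cell of level $a$, and consider the links that use it and have $a(i)-a\in[t_0,t_1]$. Each has an endpoint within distance $2^a(g(t_1)+1)$ of the center of the cell. By Lemma~\ref{L:pair}, these endpoints are at mutual distance $\Omega(2^{a+t_0})$. An area argument shows that there are $O(1)$ of them if $2^{t_0}\ge g(t_1)$, and also if $t_1=O(1)$. Since $\log g(t)=O(\log(2+t))$, the range $[0,\log_2\Delta+1]$ is covered by $O(\log^*\Delta)$ intervals of these two kinds.

(b) Join two links if one uses the home of the other. Any $r$ links span fewer than $\kappa r$ edges, so the graph can be colored greedily with $2\kappa$ colors. Fix a link $i$ and a level $a=a(i)-t$ with $t\ge0$. The other links of level $a$ in the color class of $i$ have distinct homes, all at distance more than $2^ag(t)$ from both endpoints of $i$. If the home of such a link $j$ is at distance $x$ from an endpoint of $i$, then both endpoints of $j$ are at distance at least $x-2^{a+1}\ge x/2$ from it. For each integer $r\ge1$, there are $O(r)$ cells of level $a$ at distance between $r2^a$ and $(r+1)2^a$ from a given point. So level $a$ contributes
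\[
O\Big(\sum_{r\ge\lfloor g(t)\rfloor}r^{1-\alpha}\Big)=O\big(g(t)^{2-\alpha}\big)=O\big(\gamma^{2-\alpha}(1+t)^{-2}\big)
\]
to the sum in Fact~\ref{F:kes}. The total over all $t$ is at most $\tau$ when $\gamma$ is large. Hence each color class is feasible.
\end{proof}

\paragraph{Algorithm.} Try each hop limit $D\le|E|$, and return the shortest schedule found. For a given $D$, find for each packet a distribution over walks of at most $D$ hops, minimizing the largest expected number of hops that use a cell. This is a multicommodity flow LP on $D$ layered copies of $E$, and its solution decomposes into polynomially many walks. Choose one walk per packet by Fact~\ref{F:hs}. Form the shop whose jobs are the packets, whose operations are the hops and whose machines are the cells, and apply Thm.~\ref{T:shop}. Finally, replace each round by the feasible sets of Lemma~\ref{L:cells}(b). If the routes are prescribed, skip their selection.

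\begin{theorem}\label{T:main}
The algorithm runs in expected polynomial time. If some routing has congestion $C$ and dilation $D$, then it returns a schedule of length
\[
O\big(C\log^*\Delta+D\log\log(n\Delta)\big).
\]
In particular, it is an $O(\log\log(n\Delta))$-approximation for \latency.
\end{theorem}
\begin{proof}
Removing cycles from routes increases neither $C$ nor $D$, so we may assume that the limit $D$ is tried. By Lemma~\ref{L:cells}(a), the LP has value $O(C\log^*\Delta)$. In Fact~\ref{F:hs}, take as the coefficient of a walk and a cell the number of hops of the walk that use the cell, divided by $D$. These coefficients lie in $[0,1]$ and sum to at most $M$ for each walk. So the chosen walks put load at most
\[
C'=O(C\log^*\Delta+D\log M)
\]
on each cell.

The shop has $N\le n^2$ operations, so $K=O(\log\log(n\Delta))$. Apply Thm.~\ref{T:shop} with the least admissible $T$, which is at most $D+\lceil C'/K\rceil$. Each of the $O(T)$ rounds becomes $O(K)$ slots. A packet has at most one hop per round, so the order of its hops is respected. The total length is $O(KD+C')$, as claimed. The routing of an optimal schedule has $C,D\le OPT$, which gives the approximation ratio.
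\end{proof}

\paragraph{Remark.} The guarantee survives bounded shadowing with arbitrary correlations. Suppose that every gain is within a constant factor $\sigma$ of its geometric value. A schedule computed for threshold $\sigma^2\beta$ remains valid under these gains. In the other direction, by signal strengthening (\cite{BH}; see \cite[Lemma~1]{HT17}), a set that is feasible under the true gains splits into $O(\sigma^4)$ sets that are geometrically feasible with that threshold.

\section{The Limits of Approximation}\label{S:hard}

Thm.~\ref{T:gap} limits only algorithms whose analysis compares against $C+D$. We now show that no efficient algorithm achieves a constant ratio. We use a consequence of Khot's theorem that, for large constant $q$, it is NP-hard to tell $q$-colorable graphs from graphs that need $q^{\Omega(\log q)}$ colors.

\begin{fact}[\cite{Khot}]\label{F:khot}
For every integer $t\ge1$ there is a constant $q$ such that it is NP-hard to distinguish graphs with chromatic number at most $q$ from graphs with chromatic number greater than $q^t$.
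\end{fact}

\begin{lemma}\label{L:clique}
For every $r=2^t$ there is a constant $k$ such that it is NP-hard to distinguish $k$-colorable graphs from graphs in which every assignment of $k$ colors has a monochromatic clique of size $r$.
\end{lemma}
\begin{proof}
Let $G_1$ be a graph from Fact~\ref{F:khot}, and let $k=q^t$. Form $G_{s+1}$ by replacing each vertex of $G_1$ with a copy of $G_s$, and joining the copies of adjacent vertices completely. If $G_1$ is $q$-colorable, then $G_t$ is $k$-colorable.

Suppose instead that $G_1$ is not $k$-colorable. We show by induction that every assignment of $k$ colors to $G_s$ has a monochromatic clique of size $2^s$. This is clear for $s=1$. In $G_{s+1}$, pick such a clique in each copy of $G_s$ and give its color to the corresponding vertex of $G_1$. Two adjacent vertices get the same color, and the union of their cliques has size $2^{s+1}$.
\end{proof}

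\begin{theorem}\label{T:hard}
\latency\ is NP-hard to approximate within any constant factor, even when all nodes lie on a line and each packet has a unique route.
\end{theorem}
\begin{proof}
Let $G$, $k$ and $r$ be as in Lemma~\ref{L:clique}. We build a forest instance whose vertices are labeled by vertices of $G$. For convenience, each forest $F_i$ has an unlabeled virtual root, which belongs to no job and is deleted at the end. Say that $x\in V(G)$ \emph{fits} a forest vertex $v$ if $x$ is adjacent in $G$ to every label on the path from the root to $v$, including that of $v$. Every $x$ fits the roots.

The construction has $kr$ stages. In each stage, consider every $x\in V(G)$ and every tuple $(v_1,\dots,v_k)$ such that, for each $i$, the vertex $v_i\in F_i$ existed before the stage and $x$ fits $v_i$. For each of these we add a job, whose vertex in $F_i$ is a new child of $v_i$ with label $x$. Since $k$ and $r$ are constants, the final number $N$ of vertices is polynomial. Apply Lemma~\ref{L:embed}.

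Suppose that $G$ has a proper coloring $\chi$ with colors $1,\dots,k$. Execute each vertex of $F_i$ with label $x$ in step $\chi(x)+i-1$. The steps increase along every job. Comparable vertices have adjacent labels, so they get different steps. This execution has at most $2k-1$ steps, and hence $OPT\le4kN$.

Suppose instead that every assignment of $k$ colors has a monochromatic clique of size $r$. Call a vertex \emph{good} if all labeled vertices on its path from the root, itself included, are timely. The roots are good.

\begin{claim}\label{C:color}
For every $x\in V(G)$ and every stage $t$, there is an index $i=c_t(x)$ with the following property. Every good vertex of $F_i$ that existed before stage $t$, and that $x$ fits, receives a good child with label $x$ in stage $t$.
\end{claim}
\begin{proof}
Otherwise, choose a counterexample $v_i\in F_i$ for each $i$. Stage $t$ adds a job for $x$ and $(v_1,\dots,v_k)$. One of its vertices is timely. That vertex is a good child of some $v_i$, a contradiction.
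\end{proof}

Color each $x$ with a value that $c_t(x)$ takes in at least $r$ of the $kr$ stages. There is a clique of $r$ vertices with a common color $i$. Each of its members $x$ has at least $r$ stages $t$ with $c_t(x)=i$, so we can greedily assign distinct such stages to the members. Start at the root of $F_i$, and treat the members in the order of their stages. Each member fits the current vertex, because the labels above it are earlier members of the clique. By Claim~\ref{C:color}, we can move to a good child that carries its label. We obtain a chain of $r$ timely vertices, and hence $OPT\ge2krN$.

The two cases differ by a factor of $r/2$, and $r$ can be arbitrarily large.
\end{proof}

\section{Conclusions}

Routing, scheduling and power control can be approximated jointly within $O(\log\log(n\Delta))$. A doubly logarithmic overhead on the dilation is unavoidable when congestion is charged at a constant rate, and a constant ratio is impossible unless $\mathrm{P}=\mathrm{NP}$.

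We have not determined the exact approximability, which lies between super-constant and doubly logarithmic. Our lower bounds use exponentially large $\Delta$ and routes that shuttle between two small regions. They leave open whether the dependence on $n$ is needed, and whether a constant ratio is possible when all links are allowed.

The algorithm is centralized and tolerates only bounded shadowing. A distributed version would be of interest, as would an extension to the stochastic shadowing and fading models of \cite{HT17}.

\begin{thebibliography}{99}
\small

\bibitem{BH} J.~Bang-Jensen and M.~M. Halld\'orsson. Vertex coloring edge-weighted digraphs. \emph{Inf. Process. Lett.}, 2015.

\bibitem{BKS} N.~Bansal, T.~Kimbrel, and M.~Sviridenko. Job shop scheduling with unit processing times. \emph{Math. Oper. Res.}, 2006.

\bibitem{Beck} J.~Beck. An algorithmic approach to the Lov\'asz local lemma I. \emph{Random Struct. Algorithms}, 1991.

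\bibitem{BP} T.~Bonald and A.~Prouti\`ere. Insensitive bandwidth sharing in data networks. \emph{Queueing Syst.}, 2003.

\bibitem{CKMPS} D.~Chafekar, V.~S.~A. Kumar, M.~V. Marathe, S.~Parthasarathy, and A.~Srinivasan. Cross-layer latency minimization in wireless networks with SINR constraints. In \emph{MobiHoc}, 2007.

\bibitem{FKV} A.~Fangh\"anel, T.~Kesselheim, and B.~V\"ocking. Improved algorithms for latency minimization in wireless networks. In \emph{ICALP}, 2009.

\bibitem{FS} U.~Feige and C.~Scheideler. Improved bounds for acyclic job shop scheduling. \emph{Combinatorica}, 2002.

\bibitem{GHW} O.~Goussevskaia, M.~M. Halld\'orsson, and R.~Wattenhofer. Algorithms for wireless capacity. \emph{IEEE/ACM Trans. Netw.}, 2014.

\bibitem{GK} P.~Gupta and P.~R. Kumar. The capacity of wireless networks. \emph{IEEE Trans. Inf. Theory}, 2000.

\bibitem{GRT} V.~Guruswami, X.~Ren, and S.~Tang. Inapproximability of unique-machine precedence scheduling for unit-length jobs. arXiv:2607.26590, 2026.

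\bibitem{HT15} M.~M. Halld\'orsson and T.~Tonoyan. How well can graphs represent wireless interference? In \emph{STOC}, 2015. arXiv:1411.1263.

\bibitem{HT17} M.~M. Halld\'orsson and T.~Tonoyan. Wireless link capacity under shadowing and fading. In \emph{MobiHoc}, 2017.

\bibitem{HS} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM}, 2019.

\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.

\bibitem{Kes} T.~Kesselheim. A constant-factor approximation for wireless capacity maximization with power control in the SINR model. In \emph{SODA}, 2011. arXiv:1007.1611.

\bibitem{Khot} S.~Khot. Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring. In \emph{FOCS}, 2001.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 1986.

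\bibitem{LMR} F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing and job-shop scheduling in $O$(congestion + dilation) steps. \emph{Combinatorica}, 1994.

\bibitem{MS} M.~Mastrolilli and O.~Svensson. Hardness of approximating flow and job shop scheduling problems. \emph{J. ACM}, 2011.

\bibitem{MW} T.~Moscibroda and R.~Wattenhofer. The complexity of connectivity in wireless networks. In \emph{INFOCOM}, 2006.

\bibitem{San} S.~Sandeep. Almost optimal inapproximability of multidimensional packing problems. In \emph{FOCS}, 2021. arXiv:2101.02854.

\bibitem{SWZ} D.~Shah, N.~S. Walton, and Y.~Zhong. Optimal queue-size scaling in switched networks. \emph{Ann. Appl. Probab.}, 2014.

\bibitem{ST} A.~Srinivasan and C.-P. Teo. A constant-factor approximation algorithm for packet routing and balancing local vs.\ global criteria. \emph{SIAM J. Comput.}, 2001.

\bibitem{Zykov} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik}, 1949.

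\end{thebibliography}

\end{document}
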